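# Ice cream formulas for arbitrary orbifold strata and arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckley, Reid and Zhou write the Hilbert series of a quasismooth, projectively Gorenstein variety with isolated orbifold points as an initial part plus local parts, each integral and Gorenstein symmetric. Zhou extended this to orbifold loci of dimension at most one. We prove such a formula with no restriction on the dimensions or incidences of the strata, with no quasismoothness hypothesis, and in every characteristic. We also settle the general partial fraction conjecture of Buckley, Reid and Zhou: the predicted decomposition exists, but it is not unique.

## 1. Introduction

Put $\Lambda=\mathbb Z[t,t^{-1}]$. Let $\Phi_d$ be the $d$th cyclotomic polynomial, with the convention $\Phi_1=1-t$. A Laurent polynomial $N$ is *palindromic of degree $\kappa$* if $t^\kappa N(1/t)=N(t)$. Its *width* is the difference of its highest and lowest exponents. Given integers $n$ and $k$, put $c=k+n+1$ and
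$$(\sigma f)(t)=(-1)^{n+1}t^kf(1/t).$$
A rational function $f$ is *Gorenstein symmetric* if $\sigma f=f$. All modules are finitely generated and graded, and $P(M)$ is the Hilbert series of $M$.

### 1.1. Previous results

Let $(X,D)$ be a quasismooth, projectively Gorenstein $n$-fold of canonical weight $k$, with isolated orbifold points $Q=\frac1r(a_1,\dots,a_n)$. Building on Reid [R], Buckley, Reid and Zhou [BRZ, Theorem 1.3] proved that its Hilbert series is
$$\frac{A(t)}{(1-t)^{n+1}}+\sum_Q\frac{B_Q(t)}{(1-t)^n(1-t^r)}.$$
Each part is integral and Gorenstein symmetric. The polynomial $A$ is determined by the $h^0(mD)$ with $m\le c/2$. The "ice cream" numerator $B_Q$ is a short inverse of $\prod_j\frac{1-t^{a_j}}{1-t}$ modulo $\frac{1-t^r}{1-t}$.

Calabi–Yau 3-folds with orbifold curves are treated in [BRZ, §4.1], using [BS]. The most general result of this kind that I know is due to Zhou [Z]. It covers complex quasismooth, projectively Gorenstein varieties whose orbifold locus has dimension at most one. For higher-dimensional loci, a decomposition is proposed in [BRZ, Conjecture 4.4].

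The general Riemann–Roch and Lefschetz theorems [K, Toë, BFQ, Th] also give local contributions, but these are fractional. The problem is to obtain parts that are local, integral and symmetric at the same time.

### 1.2. Setting

Let $\Bbbk$ be an algebraically closed field. Let $R=\bigoplus_{m\ge0}R_m$ be a finitely generated algebra with $R_0=\Bbbk$, and put $X=\operatorname{Proj}R$. For a point $x\in X$ with homogeneous prime $\mathfrak p$, put
$$r(x)=\gcd\{m:(R/\mathfrak p)_m\ne0\},\qquad X_d=\{x\in X:d\mid r(x)\}.$$
The set $X_d$ is closed, being cut out by those generators of $R$ whose degrees are not divisible by $d$. Only finitely many $X_d$ are nonempty.

**Standing assumption.** $X$ is connected of pure dimension $n\ge1$, and $X_d\neq X$ for $d>1$.

This holds for $R(X,D)=\bigoplus H^0(X,mD)$ whenever $D$ is an ample $\mathbb Q$-Cartier Weil divisor on a normal projective variety of positive dimension. In that case $r(x)$ is the Cartier index of $D$ at $x$.

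**Strata.** A *stratum* is a connected component of some $X_d$. For a stratum $Y$ define
$$r_Y=\gcd_{x\in Y}r(x),\qquad \Delta_Y=\{d: Y\text{ is a connected component of }X_d\}.$$
For $d\mid r_Y$, put $m_Y(d)=1+\max_x\dim_xX_d$, where $x$ runs over the closed points of $Y$. Set
$$D_Y=\prod_{d\mid r_Y}\Phi_d^{m_Y(d)},\qquad F_Y=\prod_{d\in\Delta_Y}\Phi_d,\qquad E_Y=F_Y^{1+\dim Y}.$$
For $d\in\Delta_Y$ we have $m_Y(d)=1+\dim Y$, so $D_Y/E_Y$ is a polynomial coprime to $F_Y$. Also $D_X=(1-t)^{n+1}$. If $Y\ne X$, then $1\notin\Delta_Y$, and $(1-t)^{n+1}$ divides $D_Y/E_Y$.

**Local terms.** Let $\mathcal P_d=\mathbb Q(t)/\mathbb Q[t]_{(\Phi_d)}$. The class $\operatorname{pp}_df\in\mathcal P_d$ of $f$ records its principal parts at the primitive $d$th roots of unity. Supports are taken in $X$, so a module has empty support exactly when it has finite length.

Let $y_1,\dots,y_l$ be the generators of $R$ whose degrees $b_j$ are not divisible by $d$. The Koszul homology $H_i(y;M)$ is supported on $X_d$. For a connected component $W$ of $X_d$, let $H_i(y;M)_W$ be the submodule of elements killed by a power of the ideal of $W$. Define
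$$\pi_{d,W}(M)=\operatorname{pp}_d\frac{\sum_i(-1)^iP\bigl(H_i(y;M)_W\bigr)}{\prod_j(1-t^{b_j})}.\tag{1}$$
For a stratum $Y$, let $L_Y$ be any rational function with $\operatorname{pp}_dL_Y=\pi_{d,Y}(M)$ for all $d\in\Delta_Y$.

**The ice cream operator.** Fix $k\in\mathbb Z$. For $Y\ne X$ put
$$\kappa_Y=k+\deg D_Y,\qquad \delta_Y=\deg E_Y,\qquad J_Y=\{i\in\mathbb Z:\kappa_Y-\delta_Y<2i\le\kappa_Y+\delta_Y\}.$$
Suppose $f\in\mathbb Q(t)$ has poles of order at most $1+\dim Y$ at the roots of $F_Y$. Define $\operatorname{Ice}_Y(f)=N/D_Y$, where $N\in\mathbb Q[t^{\pm1}]$ is the unique element supported in $J_Y$ with
$$N\equiv D_Yf\pmod{E_Y}.$$
The congruence says that $\operatorname{pp}_d(N/D_Y)=\operatorname{pp}_df$ for all $d\in\Delta_Y$.

### 1.3. Results

**Theorem A.** *Let $M$ be an $R$-module and $k\in\mathbb Z$. The recursion over the strata $Y\ne X$*
$$P_Y=\frac{N_Y}{D_Y}:=\operatorname{Ice}_Y\Bigl(L_Y-\sum_{Z\subsetneq Y}P_Z\Bigr)\tag{2}$$
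*is well defined and has the following properties.*

1. *(Integrality.) Every $N_Y$ lies in $\Lambda$, and*
$$P(M)=\frac{A(t)}{(1-t)^{n+1}}+\sum_{Y\ne X}P_Y\quad\text{with }A\in\Lambda .$$
*The expansion of each $P_Y$ at $t=0$ involves only exponents greater than $c/2$.*

2. *(Locality.) $P_Y$ depends only on $k$ and on the formal completions along $Y$ of the graded sheaves $\bigoplus_m\mathcal O_X(m)$ and $\bigoplus_m\widetilde{M(m)}$.*

3. *(Symmetry.) Suppose $M=R$ is Gorenstein with $\omega_R=R(k)$. Then $N_Y$ is palindromic of degree $\kappa_Y$, so $P_Y$ is Gorenstein symmetric. If $c<0$, then $A=0$. If $c\ge0$, then $A$ is the unique palindromic polynomial of degree $c$ for which $A/(1-t)^{n+1}$ agrees with $P(R)$ through degree $\lfloor c/2\rfloor$.*

The next theorem makes the formula explicit.

**Theorem B.** *Take $M=R$.*

1. *(Arbitrary orbifolds.) Let $\mathcal X$ be a connected smooth proper complex Deligne–Mumford stack with trivial generic stabilizer and projective coarse space $X$. Let $\mathcal L$ be a line bundle, a power of which descends to an ample bundle on $X$. Put $R=\bigoplus_{m\ge0} H^0(\mathcal X,\mathcal L^m)$ and $h=c_1(\mathcal L)$.*

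   *For a component $\mathcal Z$ of the inertia stack, let $\zeta$ be the eigenvalue of the tautological automorphism on $\mathcal L^{-1}$. Let $\eta_j$ be its eigenvalues on the conormal bundle, with corresponding Chern roots $-\nu_j$. Then*
$$\pi_{d,W}(R)=\operatorname{pp}_d\sum_{\mathcal Z}\int_{\mathcal Z}\frac{\operatorname{Td}(\mathcal Z)}{(1-\zeta^{-1}te^h)\prod_j(1-\eta_je^{-\nu_j})},$$
*summed over the $\mathcal Z$ that map into $W$ and for which $\zeta$ has order $d$.*

2. *(Quasismooth varieties.) Let $R=R(X,D)$ with $(X,D)$ quasismooth over $\mathbb C$. Let $Y\neq X$ be a stratum of dimension $e$ and transverse type $\frac1r(a_1,\dots,a_{n-e})$, with associated substack $\mathcal Y$. Then*
$$D_Y=(1-t^r)^{e+1}\prod_j\bigl(1-t^{\gcd(a_j,r)}\bigr).$$
*The roots of $F_Y$ are the $\zeta\in\mu_r$ with $\zeta^{a_j}\ne1$ for all $j$, and one may take*
$$L_Y=\sum_{F_Y(\zeta)=0}\int_{\mathcal Y}\frac{\operatorname{Td}(\mathcal Y)}{(1-\zeta^{-1}te^h)\prod_j(1-\zeta^{a_j}e^{-\nu_j})}.$$

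3. *(Isolated points with arbitrary singularities.) Let $Y=\{x\}$ be a connected component of $\bigcup_{d>1}X_d$, and put $r=r(x)$. Then $D_Y=(1-t)^n(1-t^r)$ and $E_Y=(1-t^r)/(1-t)$.*

   *Let $B$ be the $\mathbb Z/r$-graded complete local ring of the index one cover at $x$. For $d\mid r$ with $d>1$, choose homogeneous $y_j\in B$ of degrees $a_j\not\equiv0\pmod d$ with $\dim_\Bbbk B/(y)<\infty$. Then*
$$N_Y\equiv\frac{(1-t)^n}{\prod_j(1-t^{a_j})}\sum_i\sum_{m=0}^{r-1}(-1)^i\dim H_i(y;B)_m\,t^m\pmod{\Phi_d}.$$

For an isolated point $\frac1r(a_1,\dots,a_n)$, take the $y_j$ to be the orbifold coordinates. Then $N_Y$ is the inverse of $\prod\frac{1-t^{a_j}}{1-t}$ modulo $\frac{1-t^r}{1-t}$, and $J_Y$ starts at $\lfloor c/2\rfloor+1$. So Theorem A contains [BRZ, Theorem 1.3], with the same parts.

Theorem A also applies to the anticanonical ring of any complex klt Fano variety, which is Gorenstein with $k=-1$. For a Fano 4-fold with arbitrary terminal, or even klt, singularities it gives
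$$\sum_{m\ge0} h^0(-mK_X)t^m=\frac{1+at+bt^2+at^3+t^4}{(1-t)^5}+\sum_{Y\ne X}P_Y,$$
where $a=h^0(-K_X)-5$ and $b=h^0(-2K_X)-5h^0(-K_X)+10$. An exact plurigenus formula for Fano 4-folds is one of the motivating questions of [BRZ, §1.1].

Now consider [BRZ, Conjecture 4.4]. It concerns a Gorenstein symmetric function $P=H/\prod_j(1-t^{b_j})$ with $H$ integral, and predicts a unique decomposition
$$P=\sum_{\mathbf a}\frac{N_{\mathbf a}}{D_{\mathbf a}},\qquad D_{\mathbf a}=\prod_{i=1}^{n+1}(1-t^{a_i}).\tag{3}$$
Each $a_i$ is to divide $r=a_{n+1}$ and one of the $b_j$. Each $N_{\mathbf a}$ is to be integral, palindromic of degree $k+\sum a_i$, and of width less than $\deg F_{\mathbf a}$, where
$$F_{\mathbf a}=\frac{1-t^r}{\gcd\bigl(1-t^r,\prod_{a_i<r}(1-t^{a_i})\bigr)}.$$
We read the conjecture with the conventions of [BRZ, Theorem 1.3]: numerators may be Laurent polynomials, and the initial part $\mathbf a=(1,\dots,1)$ has no width restriction. We also impose the necessary condition that the poles of $P$ have order at most $n+1$.

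**Theorem C.** *A decomposition (3) always exists, even using only chains $a_1\mid a_2\mid\dots\mid a_{n+1}$. More precisely, let $D=\prod_d\Phi_d^{m(d)}$ be a polynomial with $m(1)=n+1$ and $m(d)\ge m(d')$ whenever $d\mid d'$. If $DP\in\Lambda$ and $\sigma P=P$, then chains with $D_{\mathbf a}\mid D$ suffice.*

*Uniqueness fails, even for a quasismooth Calabi–Yau 4-fold.*

**Method.** Formula (1) is an elementary form of localization in equivariant K-theory, an idea taken from [BFQ, Th]. Theorem B(1) identifies it with the known Kawasaki–Toën term. The relation between the loci $X_d$ and the poles of Hilbert series is familiar from [De, BI]. The main new steps are in §4. A dévissage distributes the Hilbert series integrally over closed points, compatibly with localization at all roots of unity at once. A folding procedure then turns this noncanonical distribution into the canonical parts (2).

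## 2. Three lemmas on Laurent polynomials

A *chain* is a nonempty set of positive integers totally ordered by divisibility.

**Lemma 1.** *Let $T$ be a finite nonempty set of positive integers and $D=\prod_{d\in T}\Phi_d^{m(d)}$. For a chain $C\subset T$, put $D_C=\prod_{d\in C}\Phi_d^{m(d)}$. Then the polynomials $D/D_C$ generate the unit ideal of $\Lambda$. Equivalently, $D^{-1}\Lambda=\sum_CD_C^{-1}\Lambda$.*

*Proof.* Otherwise they have a common zero $\theta$ in some field. In characteristic $0$, the equation $\Phi_d(\theta)=0$ forces $d=\operatorname{ord}\theta$. In characteristic $p$, it forces $d=p^j\operatorname{ord}\theta$ for some $j\ge0$. So $\{d\in T:\Phi_d(\theta)=0\}$ is contained in a chain $C\subset T$. Then $D/D_C$ does not vanish at $\theta$, a contradiction. ∎

**Lemma 2.** *Let $E\in\mathbb Z[t]$ be monic of degree $\delta\ge1$ and palindromic of that degree. Let $\kappa\in\mathbb Z$ and $J=\{i:\kappa-\delta<2i\le\kappa+\delta\}$. Write $N^*=t^\kappa N(1/t)$. The monomials $t^i$ with $i\in J$ form a $\mathbb Z$-basis of $\Lambda/(E)$. If $N$ is supported in $J$ and $N^*\equiv N\pmod E$, then $N^*=N$.*

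*Proof.* The set $J$ consists of $\delta$ consecutive integers, and both extreme coefficients of $E$ are $1$. This proves the first claim.

The difference $N-N^*$ is divisible by $E$ and supported in $\kappa-\delta\le2i\le\kappa+\delta$. If it is nonzero, then $\kappa-\delta$ is even and the difference is a scalar multiple of $t^{(\kappa-\delta)/2}E$. That element is fixed by $*$, whereas $N-N^*$ changes sign. So $N=N^*$. ∎

**Lemma 3.** *Let $N\in\Lambda$ be palindromic of degree $\kappa$, and suppose it lies in the ideal generated by palindromic elements $g_1,\dots,g_l\in\Lambda$. Then $N=\sum q_ig_i$ with $q_i\in\Lambda$ and every $q_ig_i$ palindromic of degree $\kappa$.*

*Proof.* Put $\Lambda^+=\mathbb Z[t+t^{-1}]$ and $w=1+t$. Then $\Lambda=\Lambda^+\oplus w\Lambda^+$, and the two summands consist of the palindromic elements of degrees $0$ and $1$ respectively.

Both projections are $\Lambda^+$-linear. The second has image in $w\Lambda$, so both preserve $w\Lambda$. Each $g_i$ is a monomial times an element of $\Lambda^+$ or of $w\Lambda^+$. Hence both projections preserve each ideal $g_i\Lambda$.

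After multiplying $N$ by a monomial, we may assume $\kappa\in\{0,1\}$. Apply the corresponding projection to any expression $N=\sum q_ig_i$. ∎

## 3. The local terms

**Proposition 4.** *Fix $d$. As $W$ runs over the connected components of $X_d$, the maps (1) form the unique family of maps from $R$-modules to $\mathcal P_d$ with these properties:*

- *(L1) $\pi_{d,W}$ is additive on short exact sequences, and $\pi_{d,W}(M(-1))=t\,\pi_{d,W}(M)$.*
- *(L2) $\pi_{d,W}(M)=0$ if $\operatorname{Supp}M\cap W=\emptyset$.*
- *(L3) $\sum_W\pi_{d,W}(M)=\operatorname{pp}_dP(M)$.*

*Proof.* The polynomial $\lambda=\prod_j(1-t^{b_j})$ is prime to $\Phi_d$, so it acts invertibly on $\mathcal P_d$.

Let $H$ be supported on $X_d$. The localization of $H_W$ at a point of $X$ equals that of $H$ if the point lies in $W$, and is zero otherwise. So, modulo modules of finite length, $H\mapsto H_W$ is exact and $H=\bigoplus_WH_W$.

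The long exact sequence of Koszul homology now gives (L1). Property (L2) holds because $\operatorname{Supp}H_i(y;M)\subset\operatorname{Supp}M$. Property (L3) follows from $\sum_i(-1)^iP(H_i(y;M))=\lambda P(M)$.

Conversely, let $\pi'_W$ be a family satisfying (L1)–(L3). It vanishes on modules of finite length. For $H$ supported on $X_d$, we get $\pi'_W(H)=\pi'_W(H_W)=\operatorname{pp}_dP(H_W)$. Applying (L1) to the Koszul complex gives
$$\lambda\,\pi'_W(M)=\sum_i(-1)^i\pi'_W(H_i(y;M)),$$
which is (1). ∎

The substitution $\iota:t\mapsto1/t$ acts on $\mathcal P_d$, and hence so does $\sigma$.

**Proposition 5.** *If $R$ is Gorenstein with $\omega_R=R(k)$, then $\sigma\,\pi_{d,W}(R)=\pi_{d,W}(R)$.*

*Proof.* Write $R$ as a quotient of a weighted polynomial ring $S$ in $v$ variables. Put $\mathcal E^i(M)=\operatorname{Ext}^i_S(M,\omega_S)$. These are $R$-modules supported in $\operatorname{Supp}M$. We have
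$$\sum_i(-1)^iP(\mathcal E^i(M))=(-1)^v\,\iota P(M).$$
Indeed, this is immediate for free $S$-modules, and follows in general from a finite free resolution.

Therefore the family
$$M\longmapsto(-1)^v\,\iota\sum_i(-1)^i\pi_{d,W}(\mathcal E^i(M))$$
satisfies (L1)–(L3), and so equals $\pi_{d,W}$.

For $M=R$, the only nonzero term is $\mathcal E^{v-n-1}(R)=R(k)$. Thus
$$\pi_{d,W}(R)=(-1)^{n+1}\iota\bigl(t^{-k}\pi_{d,W}(R)\bigr)=\sigma\,\pi_{d,W}(R).\qquad∎$$

Let $\widehat{\mathcal A}$ and $\widehat{\mathcal M}$ be the degreewise completions along $W$ of $\bigoplus_{m\in\mathbb Z}\mathcal O_X(m)$ and $\bigoplus_{m\in\mathbb Z}\widetilde{M(m)}$. Call a finite sequence $y$ of homogeneous global sections of $\widehat{\mathcal A}$ *good* if no $\deg y_j$ is divisible by $d$, and $\widehat{\mathcal A}/(y)$ is killed by a power of the ideal of $W$.

**Proposition 6.** *For every good sequence $y$,*
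$$\pi_{d,W}(M)=\operatorname{pp}_d\frac{\sum_i(-1)^i\sum_{m\ge0}h^0\bigl(W,\mathcal H_i(y;\widehat{\mathcal M})_m\bigr)t^m}{\prod_j(1-t^{\deg y_j})}.$$
*In particular, $\pi_{d,W}(M)$ depends only on $\widehat{\mathcal A}$ and $\widehat{\mathcal M}$.*

*Proof.* The Koszul homology sheaves of a good sequence are coherent graded modules killed by a power of the ideal of $W$. They are therefore the sheaves associated with $R$-modules supported on $W$. The numbers $h^0$ give the Hilbert functions of those modules in large degree, so the right side makes sense.

Append a section of degree $b$ to $y$. By the Koszul long exact sequence, this multiplies the numerator by $1-t^b$ modulo $\Lambda$. Comparing two good sequences with their concatenation shows that the right side is independent of $y$.

The sequence used in (1) is good. For that sequence the formula is (1), because completion is exact and does not change coherent sheaves supported on $W$. ∎

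## 4. Proof of Theorem A

### Step 1. Distribution over closed points

For a closed set $V\subset X$ and a closed point $x\in V$, put
$$D_{V,x}=\prod_{d\mid r(x)}\Phi_d^{\,1+\dim_x(V\cap X_d)}.$$

**Proposition 7.** *Let $V$ be a nonempty closed set containing $\operatorname{Supp}M$. There are functions $G_x\in D_{V,x}^{-1}\Lambda$, indexed by the closed points of $V$ and almost all zero, such that*
$$P(M)=\sum_xG_x,\qquad \pi_{d,W}(M)=\sum_{x\in W}\operatorname{pp}_dG_x\tag{4}$$
*for every $d$ and every connected component $W$ of $X_d$.*

*Proof.* We use induction on $\dim V$. The equations (4) are additive and compatible with shifts. Also $D_{V',x}$ divides $D_{V,x}$ when $V'\subset V$.

The module $M$ has a finite filtration whose quotients are shifts of rings $R/\mathfrak p$, with $\mathfrak p$ a homogeneous prime. A shift of $R/R_+=\Bbbk$ contributes a monomial, which we assign to any closed point of $V$. So we may assume that $M=R/\mathfrak p$ and $V=V_+(\mathfrak p)$.

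Let $r=r(\mathfrak p)$. The degrees occurring in the domain $M$ form a semigroup containing all large multiples of $r$. Choose nonzero homogeneous $f,g\in M$ of positive degrees $m$ and $m+r$. Then
$$t^m(1-t^r)P(M)=P(M/gM)-P(M/fM).\tag{5}$$
By (L1), the same identity holds with any $\pi_{d,W}$ in place of $P$.

If $V=\{x\}$, both quotients have finite length and $D_{V,x}=1-t^r$. Take $G_x=P(M)$. Then (4) follows from (L2) and (L3).

Suppose $\dim V>0$. Both quotients are supported in $V'=V\cap V_+(fg)$, which has dimension $\dim V-1$. By induction, $M/gM$ and $M/fM$ have families $G^g_x$ and $G^f_x$ on $V'$. Define
$$G_x=\frac{G_x^g-G_x^f}{t^m(1-t^r)}\quad\text{for }x\in V',$$
and $G_x=0$ elsewhere. By (5), $\sum_x G_x=P(M)$.

We check the denominators. If $d\mid r$, then $V\subset X_d$. So $\Phi_d$ has exponent $1+\dim V$ in $D_{V,x}$, and exponent at most $\dim V$ in $D_{V',x}$. Hence $(1-t^r)D_{V',x}$ divides $D_{V,x}$, as required.

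It remains to check the second equation of (4).

- If $d\nmid r$, then $t^m(1-t^r)$ acts invertibly on $\mathcal P_d$. The equation follows from the induction hypothesis and the version of (5) for $\pi_{d,W}$.
- If $d\mid r$, then the irreducible set $V$ lies in a single connected component $W_0$ of $X_d$. By (L2) and (L3), both sides equal $\operatorname{pp}_dP(M)$ for $W=W_0$, and both vanish for other $W$. ∎

### Step 2. Grouping by strata

Call a family $(G_Y)$, indexed by all the strata, *admissible* if $G_Y\in D_Y^{-1}\Lambda$ and
$$P(M)=\sum_YG_Y,\qquad\pi_{d,W}(M)=\sum_{Y\subset W}\operatorname{pp}_dG_Y\quad\text{for all }(d,W).\tag{6}$$

Apply Proposition 7 with $V=X$. For a closed point $x$, let $Y(x)$ be the connected component of $X_{r(x)}$ through $x$. Then $r_{Y(x)}=r(x)$, and $D_{X,x}$ divides $D_{Y(x)}$.

If $x$ lies in a connected component $W$ of $X_d$, then $d\mid r(x)$. Hence $X_{r(x)}\subset X_d$, and so $Y(x)\subset W$. Thus $x\in W$ if and only if $Y(x)\subset W$. It follows that $G_Y=\sum_{Y(x)=Y}G_x$ is an admissible family.

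### Step 3. Folding

Order the strata so that $Z$ precedes $Y$ whenever $Z\subsetneq Y$. We treat the strata $Y\ne X$ in this order. By Lemma 2, write
$$D_YG_Y=N_Y+qE_Y,\qquad N_Y,q\in\Lambda,\quad N_Y\text{ supported in }J_Y.$$
Let $T$ be the set of divisors of $r_Y$ that are not in $\Delta_Y$. It contains $1$. Lemma 1, applied to $D_Y/E_Y$, gives
$$G_Y=\frac{N_Y}{D_Y}+\sum_{\text{chains }C\subset T}U_C,\qquad U_C\in\Bigl(\prod_{d\in C}\Phi_d^{m_Y(d)}\Bigr)^{-1}\Lambda .$$

Fix $C$ and put $s=\max C$. Let $Y'$ be the connected component of $X_s$ containing $Y$. Since $s\notin\Delta_Y$, we have $Y'\supsetneq Y$. Subtract $U_C$ from $G_Y$ and add it to $G_{Y'}$. The family remains admissible, for two reasons.

- Every $d\in C$ divides $s$, hence divides $r_{Y'}$, and satisfies $m_Y(d)\le m_{Y'}(d)$. So $U_C\in D_{Y'}^{-1}\Lambda$.
- If $\operatorname{pp}_dU_C\ne0$, then $d\in C$, so $Y'$ is a connected subset of $X_d$. A connected component of $X_d$ therefore contains $Y$ if and only if it contains $Y'$. So (6) is preserved.

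After doing this for every $C$, we have $G_Y=N_Y/D_Y$. The only other terms that changed belong to later strata.

At the end we have an admissible family with $G_Y=N_Y/D_Y$ for all $Y\ne X$, where $N_Y\in\Lambda$ is supported in $J_Y$. Also $G_X=A/(1-t)^{n+1}$ with $A\in\Lambda$.

For $d\in\Delta_Y$, equation (6) with $W=Y$ reads
$$\operatorname{pp}_dG_Y=\pi_{d,Y}(M)-\sum_{Z\subsetneq Y}\operatorname{pp}_dG_Z.\tag{7}$$
By induction on $Y$, the argument of $\operatorname{Ice}_Y$ in (2) has the same principal parts as $G_Y$ at the roots of $F_Y$. Hence (2) is well defined, and $P_Y=G_Y$.

Every $i\in J_Y$ satisfies
$$2i>\kappa_Y-\delta_Y=k+\deg(D_Y/E_Y)\ge c.$$
Since $D_Y(0)=1$, this completes the proof of part 1.

### Step 4. Locality

The completion of $\bigoplus_m\mathcal O_X(m)$ along $Y$ determines the completion along $Y$ of each $X_d$. It therefore determines the strata $Z\subset Y$ and their data $r_Z$, $\Delta_Z$ and $m_Z(d)$. By Proposition 6, the two completed sheaves determine $\pi_{d,Z}(M)$ for all $d\in\Delta_Z$. Apart from $k$, these are the only inputs to (2). This proves part 2.

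### Step 5. Symmetry

Let $M=R$ be Gorenstein with $\omega_R=R(k)$. The exponent of $\Phi_1$ in $D_Y$ is $n+1$, and $\Phi_d$ is palindromic for $d>1$. Hence
$$\sigma(N/D_Y)=N^*/D_Y,\qquad\text{where }N^*=t^{\kappa_Y}N(1/t).$$
Assume inductively that $\sigma P_Z=P_Z$ for all $Z\subsetneq Y$. By (7) and Proposition 5, the function $\sigma P_Y-P_Y$ has no pole at any root of $F_Y$. Thus $N_Y^*\equiv N_Y\pmod{E_Y}$, and Lemma 2 gives $N_Y^*=N_Y$.

Since $\sigma P(R)=P(R)$ by [BRZ, Lemma 1.1], the Laurent polynomial $A$ is palindromic of degree $c$. By part 1, it agrees with the power series $(1-t)^{n+1}P(R)$ in all exponents $\le c/2$. These coefficients and the symmetry determine $A$. They force $A=0$ if $c<0$, and force $A$ to be supported in $[0,c]$ otherwise. This proves Theorem A. ∎

**Remark (a finer splitting).** In the Gorenstein case, put $e=\dim Y$. Repeated use of Lemma 2 with $E=F_Y$ gives $N_Y=\sum_{i=0}^eN_{Y,i}F_Y^i$, with each $N_{Y,i}$ integral, palindromic and of width less than $\deg F_Y$. For a quasismooth stratum with transverse weights prime to $r$, this splits $P_Y$ into symmetric parts with denominators $(1-t^r)^{e+1-i}(1-t)^{n-e+i}$. For $e=1$, this is the shape proposed in [BRZ, §4.3].

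**Remark (sharpness).** Part 1 omits no congruence that holds for all modules. Let $R$ be a weighted polynomial ring with weights $b_i$. Every nonempty $X_d$ is connected, so $\pi_{d,W}=\operatorname{pp}_dP$. Every $D_Y$ divides $\prod(1-t^{b_i})$. Hence any choice of $A\in\Lambda$ and of $N_Y\in\Lambda$ supported in $J_Y$ is the decomposition of an integral combination of the modules $R(j)$.

## 5. Proof of Theorem B

**Part 1.** We use two published results.

- The Riemann–Roch theorem of Kawasaki and Toën ([K], [Toë, Theorem 4.10]). For a vector bundle $\mathcal F$ on $\mathcal X$,
$$\chi(\mathcal X,\mathcal F)=\sum_{\mathcal Z}\chi_{\mathcal Z}(\mathcal F),\qquad \chi_{\mathcal Z}(\mathcal F)=\int_{\mathcal Z}\frac{\bigl(\sum_\alpha\alpha\operatorname{ch}\mathcal F_\alpha\bigr)\operatorname{Td}(\mathcal Z)}{\prod_j(1-\eta_je^{-\nu_j})}.$$
Here $\mathcal F_\alpha$ is the $\alpha$-eigenbundle of $\mathcal F|_{\mathcal Z}$.
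- Every coherent sheaf on $\mathcal X$ is a quotient of a vector bundle [Tot, Theorem 1.2].

Since $\mathcal X$ is smooth, coherent sheaves have finite locally free resolutions. So $\chi_{\mathcal Z}$ extends additively to coherent sheaves. It vanishes on a sheaf whose support misses the image of $\mathcal Z$, because the resolution then pulls back to an exact complex.

Put $\Gamma_*\mathcal F=\bigoplus_{m\ge0}H^0(\mathcal F\otimes\mathcal L^m)$. Pushforward to the coarse space is exact and preserves coherence. By Serre's theorems, $\Gamma_*\mathcal F$ is finitely generated, $\Gamma_*$ is exact in large degrees, and $h^0(\mathcal F\otimes\mathcal L^m)=\chi(\mathcal F\otimes\mathcal L^m)$ for large $m$.

Suppose the eigenvalue $\zeta$ of $\mathcal Z$ has order $d$. Every section of $\mathcal L^m$ with $d\nmid m$ vanishes on $\mathcal Z$. So $\mathcal Z$ maps into one connected component of $X_d$. Working with complex coefficients, define
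$$\rho_W(\mathcal F)=\operatorname{pp}_d\sum_{\mathcal Z}\sum_{m\ge0}\chi_{\mathcal Z}(\mathcal F\otimes\mathcal L^m)t^m,$$
where $\mathcal Z$ runs over the components in the statement. Each $\chi_{\mathcal Z}(\mathcal F\otimes\mathcal L^m)$ is $\zeta^{-m}$ times a polynomial in $m$, so its generating series has no pole other than $\zeta$. Consequently:

- $\rho_W$ is additive, and $\rho_W(\mathcal F\otimes\mathcal L^{-1})=t\rho_W(\mathcal F)$;
- $\rho_W$ vanishes on sheaves supported away from $W$;
- $\sum_W\rho_W(\mathcal F)=\operatorname{pp}_dP(\Gamma_*\mathcal F)$.

Apply $\rho_W$ to the Koszul complex on $\mathcal X$ of the sections $y_j$ used in (1). Its homology sheaves split as $\bigoplus_W\mathcal H_{i,W}$ according to support. The module $\Gamma_*\mathcal H_{i,W}$ agrees with $H_i(y;R)_W$ in large degrees. The three properties therefore give
$$\prod_j(1-t^{b_j})\,\rho_W(\mathcal O_{\mathcal X})=\sum_i(-1)^i\operatorname{pp}_dP\bigl(H_i(y;R)_W\bigr).$$
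So $\rho_W(\mathcal O_{\mathcal X})=\pi_{d,W}(R)$. The stated formula follows from
$$\sum_{m\ge0}\zeta^{-m}e^{mh}t^m=(1-\zeta^{-1}te^h)^{-1}.$$

**Part 2.** Take $\mathcal X=[(\operatorname{Spec}R\setminus\{0\})/\mathbb G_m]$ and $\mathcal L=\mathcal O(1)$. The fixed locus of $\mu_d$ in the smooth punctured cone is smooth. For $d\mid r$, the dimension of $X_d$ at every closed point of $Y$ is $e+\#\{j:d\mid a_j\}$. This gives $D_Y$ and $F_Y$.

For $d\in\Delta_Y$, the components in part 1 are one copy of $\mathcal Y$ for each primitive $d$th root $\zeta$, and $\eta_j=\zeta^{a_j}$. So the displayed $L_Y$ has the required principal parts. It has no other poles and vanishes at infinity, so it lies in $\mathbb Q(t)$.

**Part 3.** The formulas for $D_Y$ and $E_Y$ follow from the definitions. The graded ring $\widehat{\mathcal A}$ at $x$ has a homogeneous unit $u$ of degree $r$. The index one cover is, by definition, $B=\widehat{\mathcal A}/(u-1)$.

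Reduction modulo $u-1$ is an equivalence from graded $\widehat{\mathcal A}$-modules to $\mathbb Z/r$-graded $B$-modules. A finite-dimensional $B$-module $H$ corresponds to a module whose series in nonnegative degrees is $\sum_{m=0}^{r-1}\dim H_m\,t^m/(1-t^r)$. Lift the $y_j$ to a good sequence and apply Proposition 6 and (2). ∎

### An example with an orbifold surface

Let $X_{14}\subset\mathbb P(1,1,2,2,4,4)$ be general. The base locus of the linear system is the line $\Gamma=\mathbb P(4,4)$. Along $\Gamma$, the derivatives with respect to the two variables of weight $2$ are general binary cubics. So $X_{14}$ is a quasismooth Calabi–Yau 4-fold, with $k=0$ and $c=5$.

Its proper strata are a surface $S$ of transverse type $\frac12(1,1)$ and the curve $\Gamma\subset S$ of transverse type $\frac14(1,1,2)$. Both $X_2=S$ and $X_4=\Gamma$ are connected. By (L3) we may take
$$L_\Gamma=L_S=P(R)=\frac{1+t^2+\dots+t^{12}}{(1-t)^2(1-t^2)(1-t^4)^2}.$$
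Here $E_\Gamma=(1+t^2)^2$ with $J_\Gamma=\{5,6,7,8\}$, and $E_S=(1+t)^3$ with $J_S=\{3,4,5\}$. The recursion gives
$$P(R)=\frac{1-3t+5t^2+5t^3-3t^4+t^5}{(1-t)^5}-\frac{12t^3+22t^4+12t^5}{(1-t)^2(1-t^2)^3}-\frac{t^6}{(1-t)^2(1-t^2)(1-t^4)^2}.\tag{8}$$
The three terms are the initial part, $P_S$ and $P_\Gamma$.

## 6. Proof of Theorem C

**Existence.** In the situation of the conjecture, put $m(d)=n+1$ if $d$ divides some $b_j$, and $m(d)=0$ otherwise. Then $DP\in\Lambda$, by the bound on the poles and Gauss's lemma. Moreover $D_{\mathbf a}\mid D$ implies that each $a_i$ divides some $b_j$. So it suffices to prove the more precise statement.

Let $C\subset\{d:m(d)>0\}$ be a chain. For $1\le i\le n+1$, put
$$e_i=\max\{d\in C\cup\{1\}:m(d)\ge i\}.$$
Then $\mathbf a=(e_{n+1},\dots,e_1)$ is ordered by divisibility. The exponent of $\Phi_d$ in $D_{\mathbf a}$ is $\#\{i:d\mid e_i\}$.

If $d\mid e_i$, then $m(d)\ge m(e_i)\ge i$. So this exponent is at most $m(d)$. If $d\in C$ and $i\le m(d)$, then $d\mid e_i$. So the exponent equals $m(d)$ for $d\in C$. Hence $D_C\mid D_{\mathbf a}\mid D$.

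By Lemma 1, the polynomials $D/D_{\mathbf a}$ generate the unit ideal of $\Lambda$. They are palindromic, because they have no factor $\Phi_1$. The Laurent polynomial $DP$ is palindromic of degree $k+\deg D$. Lemma 3 now gives an expression (3) over chains with $D_{\mathbf a}\mid D$, in which each $N_{\mathbf a}\in\Lambda$ is palindromic of degree $k+\sum a_i$.

It remains to shorten the numerators. Treat the chains $\mathbf a\ne(1,\dots,1)$ in decreasing order of $\sum a_i$. Let $r=a_{n+1}$. Let $s$ be the largest entry smaller than $r$, or $s=1$ if there is none. The palindromic polynomial $F=(1-t^r)/(1-t^s)$ divides $F_{\mathbf a}$. By Lemma 2,
$$N_{\mathbf a}=N'+qF,\qquad N',q\in\Lambda,$$
where $N'$ is palindromic of degree $k+\sum a_i$ and has width less than $\deg F$.

Replace the first occurrence of $r$ in $\mathbf a$ by $s$. This gives a chain $\mathbf a'$ of smaller sum, with $D_{\mathbf a'}=D_{\mathbf a}/F$. The remainder $q/D_{\mathbf a'}$ is Gorenstein symmetric, and we add it to the part indexed by $\mathbf a'$. The process terminates with the required decomposition.

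**Failure of uniqueness.** Write $[\mathbf a]=1/D_{\mathbf a}$. Equation (8) can be rewritten as
$$P(R)=\frac{1-3t+5t^2+5t^3-3t^4+t^5}{(1-t)^5}-12t^3[1,1,1,1,2]+2t^4[1,1,2,2,2]-t^6[1,1,2,4,4].$$
This has the conjectured form. The identity $(1+t)^2-(1+t^2)=2t$ gives the relation
$$t^4[1,1,1,1,4]-t^4[1,1,2,2,2]-2t^5[1,1,2,2,4]=0.$$
Each numerator in this relation is a monomial of exponent $\frac12\sum a_i$, so it meets the symmetry and width conditions for $k=0$. Adding integer multiples of the relation produces infinitely many decompositions (3) of the Hilbert series of $X_{14}$. In all of them, every denominator divides the reduced denominator of $P(R)$. ∎

## References

[BFQ] P. Baum, W. Fulton, G. Quart, *Lefschetz–Riemann–Roch and coherent sheaves on singular varieties*, Acta Math. 143 (1979).

[BI] W. Bruns, B. Ichim, *On the coefficients of Hilbert quasipolynomials*, arXiv:math/0512329.

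[BRZ] A. Buckley, M. Reid, S. Zhou, *Ice cream and orbifold Riemann–Roch*, Izv. Math. 77 (2013); arXiv:1208.0457. Numbering follows the arXiv version.

[BS] A. Buckley, B. Szendrői, *Orbifold Riemann–Roch for threefolds with an application to Calabi–Yau geometry*, J. Algebraic Geom. 14 (2005); arXiv:math/0309033.

[De] H. Derksen, *Universal denominators of Hilbert series*, arXiv:math/0305111.

[K] T. Kawasaki, *The Riemann–Roch theorem for complex V-manifolds*, Osaka J. Math. 16 (1979).

[R] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46, Part 1 (1987).

[Th] R. W. Thomason, *Une formule de Lefschetz en K-théorie équivariante algébrique*, Duke Math. J. 68 (1992).

[Toë] B. Toën, *Théorèmes de Riemann–Roch pour les champs de Deligne–Mumford*, K-Theory 18 (1999).

[Tot] B. Totaro, *The resolution property for schemes and stacks*, J. Reine Angew. Math. 577 (2004).

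[Z] S. Zhou, *Explicit orbifold Riemann–Roch for quasismooth varieties*, arXiv:1407.5843.
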